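\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tcca}{\widetilde{\operatorname{cca}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
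\DeclareMathOperator{\cca}{cca}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\wbs}{wbs}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\wus}{wus}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\wcs}{wcs}
\DeclareMathOperator{\wck}{wck}
\DeclareMathOperator{\asep}{asep}

\title{Exact values of the Banach-Saks quantities of higher orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach-Saks set, convex separation, $\ell_1^\xi$-spreading model, Schreier families, measure of weak non-compactness}
\subjclass[2020]{46B20; 46B50}

\begin{document}

\begin{abstract}
We prove that the quantities measuring the failure of the (weak) $\xi$-Banach-Saks property of a bounded set are equal to convex separation constants over the Schreier family of order $\xi+1$. This replaces two-sided estimates of Silber by an identity, which holds also without weak convergence. We then find all possible joint values of the quantities in his theorem, characterize the functions $\xi\mapsto\operatorname{wbs}_\xi(B_X)$, and identify his measure of weak non-compactness with the double limit measure. This answers the three questions of his paper and a question of Bendov\'a, Kalenda and Spurn\'y.
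\end{abstract}

\maketitle

\section{Introduction}

A bounded subset $A$ of a Banach space $X$ is a \textit{Banach-Saks set} if from each sequence in $A$ one can extract a subsequence whose Ces\`aro means converge in norm. If this is asked only of weakly convergent sequences, $A$ is a \textit{weak Banach-Saks set}. Argyros, Mercourakis and Tsarpalias \cite{AMT} introduced versions of this summability for every countable ordinal $\xi$, in which repeated averages of order $\xi$ are taken before the Ces\`aro means. They showed that for weakly null sequences the obstruction to summability of order $\xi$ is an $\ell_1^{\xi+1}$-spreading model.

Bendov\'a, Kalenda and Spurn\'y \cite{BKS} made the case $\xi=0$ quantitative, and Silber \cite{S} treated all orders. He measured the failure of the $\xi$-Banach-Saks property by two quantities $\bs_\xi\le\bs^s_\xi$, and the failure of its weak form by $\wbs_\xi\le\wbs_\xi^s$ (the definitions are recalled in Section \ref{sec:prep}). His main result \cite[Theorem 3.2]{S} is the chain
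\begin{equation}\tag{$\star$}\label{star}
2\sm_{\xi+1}(A)\le\wbs_\xi(A)\le\wbs^s_\xi(A)\le2\wus_{\xi+1}(A)\le4\sm_{\xi+1}(A),
\end{equation}
where $\sm$ measures $\ell_1$-spreading models and $\wus$ measures the failure of uniform weak convergence. It determines $\wbs_\xi(A)$ up to a factor of two. He asked three questions. Are the first two inequalities in \eqref{star} always equalities? Are $\bs_\xi$ and $\bs_\xi^s$ equal, or at least equivalent? Is $\wbs_\xi(B_X)$ always $0$ or $2$, as it is for $\xi=0$ by \cite[Theorem 5.1]{BKS}?

Our main result, Theorem \ref{thm:main}, computes all four quantities:
\[
\bs_\xi(A)=\bs_\xi^s(A)=\cs_{\xi+1}(A),\qquad \wbs_\xi(A)=\wbs_\xi^s(A)=\wcs_{\xi+1}(A).
\]
The right-hand sides measure how far apart the convex hulls of two successive pieces of a sequence in $A$ can be kept, when the two pieces together form a Schreier set of order $\xi+1$. Thus the second question has a positive answer, and the second inequality in \eqref{star} is an equality.

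The first inequality need not be an equality. Theorem \ref{thm:range} shows that every triple of values of $\sm_{\xi+1}$, $\wbs_\xi$ and $\wus_{\xi+1}$ permitted by \eqref{star} occurs, so no further inequality between them holds. For $\xi\ge1$ every such triple with $\wbs_\xi\le2$ is attained by the unit ball of a reflexive space, which answers the third question negatively. Theorem \ref{thm:profile} tells what replaces the dichotomy. A function $h$ with values in $[0,1]$ has the form $h(\xi)=\frac12\wbs_\xi(B_X)$ if and only if it is non-increasing and
\[
h(\xi_1+\dots+\xi_k)\le2\,h(\xi_1)\cdots h(\xi_k)\quad\text{for all }k\text{ and }\xi_1,\dots,\xi_k<\omega_1.
\]
The main theorem also identifies the measure of weak non-compactness $\delta$ of \cite{S} with the double limit measure (Theorem \ref{thm:gamma}). Finally, it shows that $\bs_0$ equals a quantity of Kryczka \cite{K} (Proposition \ref{prop:asep}), whose equivalence to $\bs_0$ was left open in \cite[Remark 4.2]{BKS}.

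Separation of successive convex hulls goes back to James' criterion for reflexivity, and it was made into a measure of weak non-compactness by Kryczka, Prus and Szczepanik \cite{KPS}. Separation of successive arithmetic means was used for the classical Banach-Saks property by Beauzamy \cite{B} and Kryczka \cite{K}. Our lower estimate adapts an argument of \cite{BKS,S}. The new part of Theorem \ref{thm:main} is the upper estimate. There we compare two averages directly with each other, instead of comparing each of them with a weak limit.

\section{Preparation}\label{sec:prep}

\subsection{Notation}
Banach spaces are real. We write $[M]$ for the set of infinite subsets of $M\subseteq\N$. For $E,F\subseteq\N$, the relation $E<F$ means $\max E<\min F$, and $n\le F$ means $n\le\min F$; both hold vacuously for empty sets. For $a\in c_{00}$ and a sequence $\bx=(x_n)$ in $X$ we put
\[
\ip aF=\sum_{n\in F}a(n),\qquad a\cdot\bx=\sum_na(n)x_n .
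\]
A \textit{probability vector} is a non-negative $a\in c_{00}$ with $\ip a\N=1$. Vectors are \textit{successive} if their supports are. The unit vectors of $c_{00}$ are denoted by $e_n$.

Given $g\colon\N\to\N$, a set $P$ is \textit{$g$-sparse} if $q\ge g(p)$ whenever $p<q$ belong to $P$. Every infinite set has an infinite $g$-sparse subset, and subsets of $g$-sparse sets are $g$-sparse.

\subsection{Families of subsets of integers}
A set $\{g_1<\dots<g_n\}$ is a \textit{spread} of $\{f_1<\dots<f_n\}$ if $f_i\le g_i$ for all $i$. A non-empty family of finite subsets of $\N$ is \textit{regular} if it is compact in $\{0,1\}^\N$ and contains all subsets and all spreads of its members. Let $\cA_k=\{F:|F|\le k\}$. For regular $\cF$ and $\cG$ let
\[
\cF[\cG]=\Bigl\{\bigcup_{i=1}^nG_i:\ G_1<\dots<G_n,\ \emptyset\ne G_i\in\cG,\ \{\min G_i\}_{i=1}^n\in\cF\Bigr\}\cup\{\emptyset\}.
\]
The \textit{Schreier families} \cite{AA} are $\cS_0=\cA_1$, $\cS_1=\{F:|F|\le F\}$, $\cS_{\xi+1}=\cS_1[\cS_\xi]$ and, for limit $\xi$,
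\[
\cS_\xi=\{F:\ n\le F\in\cS_{\xi(n)}\text{ for some }n\}.
\]
Here $\xi(n)$ is a fixed, but arbitrary, sequence of successor ordinals increasing to $\xi$. We have $\cS_\xi\subseteq\cS_{\xi+1}$, and by induction $\cS_1\subseteq\cS_\xi$ for all $\xi\ge1$.

The index $\iota(\cF)$ of a regular family is the least $\alpha$ such that the $\alpha$-th Cantor-Bendixson derivative of $\cF$ is contained in $\{\emptyset\}$. It is monotone under inclusion, and it does not change if we keep only the sets lying beyond a given integer. We use the following facts, for which see \cite[Propositions 3.1 and 3.2]{C1}.
\begin{enumerate}[(F1)]
\item If $\cF,\cG$ are regular, so is $\cF[\cG]$, and $\iota(\cF[\cG])=\iota(\cG)\iota(\cF)$. The families $\cA_k$ and $\cS_\xi$ are regular, with $\iota(\cA_k)=k$ and $\iota(\cS_\xi)=\omega^\xi$.
\item If $\cF,\cG$ are regular and $\iota(\cF)\le\iota(\cG)$, there is a strictly increasing $m\colon\N\to\N$ with $m(F)\in\cG$ for all $F\in\cF$.
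\item If $\zeta\le\xi$, there is $r\in\N$ such that $r\le F\in\cS_\zeta$ implies $F\in\cS_\xi$.
\end{enumerate}
The next observation is well known, cf.\ \cite{AO}.

\begin{lemma}\label{lem:shift}
Let $\cG$ be regular and $m\colon\N\to\N$ strictly increasing. If $F\neq\emptyset$ is $m$-sparse and $m(F)\in\cG$, then $F\setminus\{\min F\}\in\cG$.
\end{lemma}
\begin{proof}
The set $F\setminus\{\min F\}$ is a spread of $m(F\setminus\{\max F\})$.
\end{proof}

\subsection{Repeated averages}
For $P\in[\N]$ the \textit{repeated averages} $(\xi_j^P)_{j\in\N}$ of \cite{AMT} are successive probability vectors whose supports belong to $\cS_\xi$ and have union $P$. They are defined as follows.
\begin{itemize}
\item For $\xi=0$ they are the vectors $e_p$, $p\in P$.
\item For $\xi=\eta+1$, cut $(\eta_i^P)_i$ into consecutive groups, the size of each group being the least element of the support of its first member. Then $\xi_j^P$ is the mean of the $j$-th group.
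\item For limit $\xi$ put $P_1=P$. Let $\xi_j^P$ be the first repeated average of order $\xi(\min P_j)$ on $P_j$, and let $P_{j+1}=P_j\setminus\supp\xi_j^P$.
\end{itemize}
Estimates of the following kind are standard, cf.\ \cite{AMT,GL}. We give a proof which works for every choice of the sequences $\xi(n)$.

\begin{lemma}\label{lem:mass}
For each $\xi<\omega_1$ there is $g_\xi\colon\N\to\N$ such that $\sum_j\ip{\xi_j^P}G\le2$ for every $g_\xi$-sparse $P\in[\N]$ and every $G\in\cS_\xi$.
\end{lemma}
\begin{proof}
We use induction on $\xi$; for $\xi=0$ any function works. Write $p_j=\min\supp\xi_j^P$. We may assume that $G$ meets $P$. Let $j_0$ be the first $j$ for which $G$ meets $\supp\xi_j^P$. It suffices to show that the sum over $j>j_0$ is at most $1$.

If $\xi=\eta+1$, let $g_\xi(p)=\max\{g_\eta(p),4p\}$. As $\xi_j^P$ is a mean of $p_j$ of the vectors $\eta_i^P$, we have $\ip{\xi_j^P}H\le2/p_j$ for $H\in\cS_\eta$. The set $G$ is a union of $d\le\min G$ members of $\cS_\eta$, and $p_j\ge4^{j-j_0}d$ for $j>j_0$. So the sum over $j>j_0$ is at most $\sum_{i\ge1}2\cdot4^{-i}<1$.

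If $\xi$ is a limit ordinal, write $\xi(n)=\eta(n)+1$. For $n<p$ we have $\xi(n)\le\eta(p)$; let $r(n,p)$ be given by (F3) for this pair. Let $g_\xi(p)$ be the largest of the numbers $4p$, $g_{\eta(n)}(p)$ for $n\le p$, and $r(n,p)$ for $n<p$. Choose $n$ with $n\le G\in\cS_{\xi(n)}$, and let $j>j_0$, so that $n<p_j$. The set $P_j$ is $g_{\eta(p_j)}$-sparse, and $(G\cap P_j)\setminus\{p_j\}\in\cS_{\eta(p_j)}$. Since $\xi_j^P$ is a mean of $p_j$ repeated averages of order $\eta(p_j)$ on $P_j$, we get $\ip{\xi_j^P}G\le(1+2)/p_j\le3\cdot4^{1-j}$. The sum of these bounds over $j\ge2$ is $1$.
\end{proof}

Given non-empty finite intervals $I_1<I_2<\cdots$ and $G\subseteq\N$, we write
\[
G^\sharp=\{n:\ G\cap I_n\ne\emptyset\}.
\]

\begin{lemma}\label{lem:av}
For such intervals, $\xi<\omega_1$ and $r\in\N$, there are successive probability vectors $\mu_1,\dots,\mu_r$ such that $\bigcup_j\supp\mu_j\in\cS_{\xi+1}$ and $\sum_j\ip{\mu_j}{G^\sharp}\le2$ for all $G\in\cS_\xi$.
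\end{lemma}
\begin{proof}
Let $m(n)=\max I_n$. Choose an $m$-sparse $L\in[\N]$ such that $2r\le L$ and $P=m(L)$ is $g_\xi$-sparse. Put $\mu_j(n)=\xi_j^P(m(n))$. By Lemma \ref{lem:shift}, $\supp\mu_j\in\cA_2[\cS_\xi]$, so the union of the $r$ supports is in $\cS_{\xi+1}$. If $G\in\cS_\xi$, then $m(G^\sharp)$ is a spread of a subset of $G$, and Lemma \ref{lem:mass} applies to it.
\end{proof}

\subsection{The quantities}
For a bounded sequence $\bx=(x_n)$ with Ces\`aro means $u_n$ let $\cca(x_n)=\inf_n\sup_{k,l\ge n}\norm{u_k-u_l}$. Following \cite{S}, put
\[
\tcca_\xi(\bx)=\inf_{P\in[\N]}\cca\bigl((\xi_j^P\cdot\bx)_j\bigr),\qquad
\tcca{}^s_\xi(\bx)=\sup_{M\in[\N]}\ \inf_{P\in[M]}\cca\bigl((\xi_j^P\cdot\bx)_j\bigr).
\]
For a bounded set $A$, the quantities $\bs_\xi(A)$ and $\bs_\xi^s(A)$ are the suprema of these two numbers over all sequences in $A$. The quantities $\wbs_\xi(A)$ and $\wbs^s_\xi(A)$ are the suprema over the sequences in $A$ which converge weakly in $X$. Throughout, $\sup\emptyset=0$.

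Next, $\sm_\zeta(A)$ is the supremum of those $c>0$ for which some sequence $(x_n)$ in $A$ with a weak limit $x\in X$ satisfies
\begin{equation}\label{eq:sm}
\Bigl\|\sum_{n\in F}a_n(x_n-x)\Bigr\|\ge c\sum_{n\in F}|a_n|\qquad(F\in\cS_\zeta,\ a_n\in\R).
\end{equation}
The quantity $\wus_\zeta(A)$ is obtained when \eqref{eq:sm} is replaced by
\begin{equation}\label{eq:wus}
\forall F\in\cS_\zeta\ \exists f\in B_{X^*}\ \forall n\in F:\quad f(x_n-x)\ge c.
\end{equation}
In \cite{S} condition \eqref{eq:wus} is imposed on a subsequence, which gives the same supremum.

\begin{definition}
For a bounded sequence $(x_n)$ and non-empty finite $E,F\subseteq\N$ let
\[
d(E,F)=\dist\bigl(\conv\{x_n:n\in E\},\conv\{x_n:n\in F\}\bigr).
\]
Let $\zeta\ge1$ and $c>0$. The sequence is \textit{$(\zeta,c)$-separated} if $d(E,F)\ge c$ whenever $E<F$ are non-empty and $E\cup F\in\cS_\zeta$. We denote by $\cs_\zeta(A)$ the supremum of those $c$ for which $A$ contains a $(\zeta,c)$-separated sequence. Allowing only weakly convergent sequences, we obtain $\wcs_\zeta(A)$.
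\end{definition}

Since $\cS_\zeta$ is closed under spreads, separation passes to subsequences, and so do \eqref{eq:sm} and \eqref{eq:wus}.

\subsection{Two seminorms}
The spaces of Sections \ref{sec:fun} and \ref{sec:ex} are built from the following seminorms. For a regular family $\cF$, a number $0<w\le2$ and $(t,y)\in\R\oplus c_{00}$ let
\begin{align*}
Q^w_\cF(t,y)&=\sup\{|w\ip yG-(w-1)^+t|:\ G\in\cF\},\\
R_\cF(y)&=\sup\{|\ip yE-\ip yF|:\ E<F,\ E\cup F\in\cF\},
\end{align*}
where empty sets are allowed. Neither seminorm increases when $y$ is restricted to a subset of $\N$. Also $Q^w_\cF(1,e_n)\le1$ and $R_\cF(e_n)\le1$.

If $|t|\le1$ and $Q_\cF^w(t,y)\le1$, then for every $G\in\cF$ the number $\ip yG$ lies in
\[
J(w,t)=\begin{cases}[-\frac1w,\frac1w]&\text{if }w\le1,\\[2pt] [\,t-\frac{1+t}w,\ t+\frac{1-t}w\,]&\text{if }w\ge1.\end{cases}
\]
This interval contains $0$, has length $2/w$, and shrinks as $w$ increases. Its points have absolute value at most $\max\{1,1/w\}$.

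\begin{lemma}\label{lem:hump}
Let $N\in[\N]$, and let $X$ be the completion of $\R\oplus c_{00}(N)$ under a norm such that $\norm{(t,0)}=|t|$ and $\norm{(t,y1_I)}\le\norm{(t,y)}$ for all $I\subseteq\N$. Let $x_n\in B_X$ converge weakly to $x$ and let $\epsilon>0$. After passing to a subsequence, there are $t\in[-1,1]$, finite intervals $I_1<I_2<\cdots$ and vectors $y_n$ supported in $I_n\cap N$ such that
\[
(t,y_n)\in B_X\quad\text{and}\quad\norm{x_n-x-(0,y_n)}\le\epsilon\qquad(n\in\N).
\]
\end{lemma}
\begin{proof}
The vectors $(1,0)$ and $(0,e_n)$, $n\in N$, form a basis of $X$. Write $x_n=(t_n,z_n)$ and $x=(t_0,z)$. The gliding hump argument gives a subsequence and successive intervals with $\norm{x_n-x-(0,z_n1_{I_n})}\to0$. Moreover $\norm{(t_0,z_n1_{I_n})}\le1+|t_n-t_0|\to1$. Take $t=\theta t_0$ and $y_n=\theta z_n1_{I_n}$ with $\theta<1$ close to $1$, and discard finitely many terms.
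\end{proof}

\section{Exact characterization of (weak) $\xi$-Banach-Saks sets}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $\xi<\omega_1$. For every bounded sequence $\bx$ in a Banach space,
\begin{align*}
\tcca{}^s_\xi(\bx)&=\sup\{\tcca_\xi(\by):\ \by\text{ is a subsequence of }\bx\}\\
&=\sup\{c>0:\ \bx\text{ has a $(\xi+1,c)$-separated subsequence}\}.
\end{align*}
Consequently, for every bounded set $A$,
\[
\bs_\xi(A)=\bs_\xi^s(A)=\cs_{\xi+1}(A),\qquad \wbs_\xi(A)=\wbs_\xi^s(A)=\wcs_{\xi+1}(A).
\]
\end{theorem}

The upper estimate comes from a dichotomy in which the same constant $c$ appears in both alternatives.

\begin{prop}\label{prop:dich}
Let $\bx$ be a bounded sequence, $\xi<\omega_1$, $c>0$ and $M\in[\N]$. There is $L\in[M]$ for which at least one of the following holds.
\begin{enumerate}[(a)]
\item The subsequence $(x_n)_{n\in L}$ is $(\xi+1,c)$-separated.
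\item There is a constant $K$ such that for all $P\in[L]$ and $n<m$ the vectors $z_j=\xi_j^P\cdot\bx$ satisfy
\begin{equation}\label{eq:means}
\Bigl\|\frac1{m-n}\sum_{j=n+1}^mz_j-\frac1n\sum_{j=1}^nz_j\Bigr\|\le c+\frac Kn+\frac K{m-n}.
\end{equation}
In particular, $\cca(z_j)\le c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cG_k=\cA_k[\cS_\xi]$. For $P\in[\N]$ let $E_k(P)$ be the shortest initial segment of $P$ which is not in $\cG_k$; it exists by compactness. Put $F_k(P)=E_k(P\setminus E_k(P))$. The set
\[
U_k=\{P\in[\N]:\ d(E_k(P),F_k(P))\ge c\}
\]
is clopen in $[\N]$, as membership is decided by an initial segment. The infinite Ramsey theorem \cite[Theorem 10.1.3]{AK} gives infinite sets $M\supseteq L_1\supseteq L_2\supseteq\cdots$ such that each $[L_k]$ is contained in $U_k$ or disjoint from it.

\textit{Case 1: $[L_k]\subseteq U_k$ for all $k$.} For non-empty $E\in\cG_k$ with $E\subseteq L_k$ put
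\[
E^{(k)}=E_k\bigl(E\cup\{l\in L_k:l>\max E\}\bigr).
\]
This is a finite set containing $E$. Choose $l_1<l_2<\cdots$ with $l_n\in L_n$ so that $l_{n+1}>\max E^{(k)}$ for all $k\le n$ and all non-empty $E\in\cG_k$ contained in $\{l_k,\dots,l_n\}$. We claim that $L=\{l_n:n\in\N\}$ satisfies (a).

Let $E_0<F_0$ be non-empty with $E_0\cup F_0\in\cS_{\xi+1}$, and let $k=\min E_0$. Then $E_0,F_0\in\cG_k$. So $E=\{l_i:i\in E_0\}$ and $F=\{l_i:i\in F_0\}$ belong to $\cG_k$. They are subsets of $L_k$, and $E^{(k)}<F$. The set
\[
P=E^{(k)}\cup F\cup\{l\in L_k:l>\max F\}\in[L_k]
\]
satisfies $E_k(P)=E^{(k)}\supseteq E$ and $F_k(P)\supseteq F$. Hence $d(E,F)\ge d(E_k(P),F_k(P))\ge c$.

\textit{Case 2: $[L_k]\cap U_k=\emptyset$ for some $k$.} Then
\begin{equation}\label{eq:close}
d(E,F)<c\quad\text{whenever $E<F$ are finite subsets of $L_k$ not in $\cG_k$.}
\end{equation}
Indeed, the shortest initial segments of $E$ and of $F$ which are not in $\cG_k$ equal $E_k(P)$ and $F_k(P)$ for some $P\in[L_k]$.

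Let $L\in[L_k]$ be $g_\xi$-sparse, let $D$ be the diameter of $\{x_n:n\in\N\}$, and put $K=2kD$. Fix $P\in[L]$ and $n<m$, and let
\[
\mu=\frac1n\sum_{j=1}^n\xi_j^P,\qquad\nu=\frac1{m-n}\sum_{j=n+1}^m\xi_j^P.
\]
By Lemma \ref{lem:mass},
\begin{equation}\label{eq:small}
\ip\mu G\le\frac{2k}n,\qquad\ip\nu G\le\frac{2k}{m-n}\qquad(G\in\cG_k).
\end{equation}
If $\supp\mu$ or $\supp\nu$ belongs to $\cG_k$, then by \eqref{eq:small} the right-hand side of \eqref{eq:means} is at least $D$, and \eqref{eq:means} holds. Suppose that neither does, and fix $f\in B_{X^*}$. Let $\alpha$ be the least and $\beta$ the largest real number such that
\[
E=\{i\in\supp\mu:f(x_i)\le\alpha\}\notin\cG_k,\qquad F=\{i\in\supp\nu:f(x_i)\ge\beta\}\notin\cG_k.
\]
Both numbers are values of $f$ on the sequence. By \eqref{eq:close}, $\beta-\alpha\le d(E,F)<c$. The set $\{i\in\supp\mu:f(x_i)<\alpha\}$ belongs to $\cG_k$, and on it $f(x_i)\ge\alpha-D$. Hence \eqref{eq:small} gives $f(\mu\cdot\bx)\ge\alpha-K/n$. In the same way $f(\nu\cdot\bx)\le\beta+K/(m-n)$. Subtracting and taking the supremum over $f$ proves \eqref{eq:means}.

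Finally, the Ces\`aro means $u_n$ of $(z_j)$ satisfy $u_m-u_n=\frac{m-n}m(\nu-\mu)\cdot\bx$. Thus $\norm{u_m-u_n}\le c+2K/n$ for all $n<m$.
\end{proof}

The lower estimate follows the idea of \cite[Lemma 4.5]{BKS} and \cite[Proposition 3.6]{S}.

\begin{prop}\label{prop:low}
Suppose that a subsequence $\by=(x_{l(n)})_n$ of a bounded sequence $\bx$ is $(\xi+1,c)$-separated. Then $\tcca_\xi\bigl((x_{l(2n^3)})_n\bigr)\ge c$ and $\tcca{}^s_\xi(\bx)\ge c$.
\end{prop}

\begin{proof}
We first show that $\cca\bigl((\mu_j\cdot\by)_j\bigr)\ge c$ for all successive probability vectors $\mu_j$ with
\begin{equation}\label{eq:adm}
2j^3\le\supp\mu_j\in\cA_2[\cS_\xi]\qquad(j\in\N).
\end{equation}
Let $u_n$ be the Ces\`aro means of $(\mu_j\cdot\by)_j$, and let $D$ be the diameter of $\{x_n:n\in\N\}$. For $q\ge2$ let $a_q$ be the mean of $\mu_j\cdot\by$ over $q<j\le q^2$, and $b_q$ the mean over $q^2<j\le q^3$. By \eqref{eq:adm}, the union of $\supp\mu_j$ over $q<j\le q^3$ belongs to $\cS_{\xi+1}$, so $\norm{a_q-b_q}\ge c$. Also $\norm{u_{q^2}-a_q}\le D/q$ and $\norm{u_{q^3}-b_q}\le D/q$. Hence $\liminf_q\norm{u_{q^2}-u_{q^3}}\ge c$, as claimed.

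For any $P\in[\N]$, the images of the vectors $\xi_j^P$ under $e_n\mapsto e_{2n^3}$ satisfy \eqref{eq:adm}. This proves the first inequality.

For the second, choose an $l$-sparse set $\{k_1<k_2<\cdots\}$ with $k_j\ge2j^3$, and let $M=\{l(k_j):j\in\N\}$. For $P\in[M]$ the vectors $\mu_j(n)=\xi_j^P(l(n))$ satisfy \eqref{eq:adm} by Lemma \ref{lem:shift}, and $\mu_j\cdot\by=\xi_j^P\cdot\bx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa(\bx)$ be the second supremum in the statement. If $c>\kappa(\bx)$, then alternative (b) of Proposition \ref{prop:dich} occurs for every $M$. Hence $\tcca{}^s_\xi(\bx)\le\kappa(\bx)$. Applied to a subsequence $\by$, this gives $\tcca_\xi(\by)\le\tcca{}^s_\xi(\by)\le\kappa(\by)\le\kappa(\bx)$. The reverse inequalities follow from Proposition \ref{prop:low}. To get the identities for sets, take the supremum over all sequences, or all weakly convergent sequences, in $A$. Both classes are closed under taking subsequences.
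\end{proof}

We record a consequence which was left open in \cite[Sections 5 and 7]{S}, where the monotonicity was proved for $\bs^s_\xi$ and $\wbs^s_\xi$.

\begin{prop}\label{prop:mono}
The quantities $\bs_\xi(A)$ and $\wbs_\xi(A)$ are non-increasing in $\xi$, and they do not depend on the choice of the sequences $\xi(n)$.
\end{prop}
\begin{proof}
Let $\zeta\le\xi$, and let $\cS'_{\zeta+1}$ be defined from any choice of these sequences. By (F1) and (F2), some strictly increasing $m$ maps $\cS'_{\zeta+1}$ into $\cS_{\xi+1}$. If $(x_n)$ is $(\xi+1,c)$-separated, then $(x_{m(n)})$ is $(\zeta+1,c)$-separated with respect to $\cS'_{\zeta+1}$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{$\xi$-Banach-Saks sets and weak compactness}

The double limit measure of weak non-compactness of a bounded set $A$ is
\[
\gamma(A)=\sup\Bigl|\lim_m\lim_nf_m(x_n)-\lim_n\lim_mf_m(x_n)\Bigr|,
\]
the supremum being over all $(x_n)$ in $A$ and $(f_m)$ in $B_{X^*}$ for which the limits exist. Silber introduced the measure
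\[
\delta(A)=\sup\Bigl\{\min_{\xi<\omega_1}\bs^s_\xi(B):\ B\subseteq A\text{ separable}\Bigr\}
\]
and showed that it vanishes exactly on the relatively weakly compact sets. He also proved that $\bs_\xi$ dominates the measure $\wck_X$ \cite[Theorem 4.1]{S}. Since $\wck_X\le\gamma\le2\wck_X$ by \cite[Theorem 2.3]{AC}, the next theorem sharpens both results.

\begin{theorem}\label{thm:gamma}
Let $A$ be a bounded set. Then $\gamma(A)\le\bs_\xi(A)$ for all $\xi<\omega_1$. If $A$ is separable, equality holds for all sufficiently large $\xi<\omega_1$. Consequently, $\delta(A)=\gamma(A)$ for every bounded $A$.
\end{theorem}

The passage between double limits and separation below is as in \cite{KPS}, and the use of a tree is as in \cite[Lemma 5.6]{S}.

\begin{proof}
Let $0<c<\gamma(A)$. After changing signs and discarding finitely many terms, there are $x_n\in A$, $f_m\in B_{X^*}$ and $t\in\R$ with $\lim_mf_m(x_n)<t$ for all $n$ and $\lim_nf_m(x_n)>t+c$ for all $m$. Choose $n_1,m_1,n_2,m_2,\dots$ in turn so that $f_{m_k}(x_{n_i})<t$ for $i\le k$ and $f_{m_k}(x_{n_i})>t+c$ for $i>k$. Then $(x_{n_i})$ is $(\xi+1,c)$-separated for every $\xi$. By Theorem \ref{thm:main}, $\bs_\xi(A)\ge c$.

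Now let $A_0$ be a countable dense subset of $A$, and suppose that $\bs_\xi(A)>c>0$ for all $\xi$. By Theorem \ref{thm:main} and a small perturbation, $A_0$ contains a $(\xi+1,c)$-separated sequence $(x_n^\xi)$ for every $\xi$. Let $T$ be the tree of finite sequences $(a_1,\dots,a_n)$ in $A_0$ such that
\[
\dist\bigl(\conv\{a_1,\dots,a_m\},\conv\{a_{m+1},\dots,a_n\}\bigr)\ge c\qquad(1\le m<n).
\]
The map $F\mapsto(x_n^\xi)_{n\in F}$ sends $\cS_{\xi+1}$ into $T$ and preserves proper extension. If $T$ were well-founded, its order would therefore be at least $\omega^{\xi+1}$ for every $\xi<\omega_1$. This is impossible for a countable tree, so $T$ has an infinite branch $(a_n)$.

The Hahn-Banach theorem gives $f_m\in B_{X^*}$ and a bounded sequence $(t_m)$ with $f_m(a_n)\le t_m$ for $n\le m$ and $f_m(a_n)\ge t_m+c$ for $n>m$. Passing to subsequences along which $(t_m)$ converges and the iterated limits exist, we get $\gamma(A)\ge c$.

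Thus for every $k$ there is $\xi_k$ with $\bs_{\xi_k}(A)\le\gamma(A)+1/k$. By Proposition \ref{prop:mono}, $\bs_\xi(A)=\gamma(A)$ for $\xi\ge\sup_k\xi_k$. The last assertion follows because $\gamma(A)$ is the supremum of $\gamma(B)$ over countable $B\subseteq A$.
\end{proof}

\section{The quantities as functions of $\xi$}\label{sec:fun}

Here we describe all the ways in which $\wbs_\xi(B_X)$ can depend on $\xi$. Sums of ordinals are the usual, non-commutative ones.

\begin{theorem}\label{thm:profile}
For $h\colon[0,\omega_1)\to[0,1]$ the following are equivalent.
\begin{enumerate}[(a)]
\item There is a Banach space $X$ with $\wbs_\xi(B_X)=2h(\xi)$ for all $\xi<\omega_1$.
\item The function $h$ is non-increasing, and for all $k\in\N$ and $\xi_1,\dots,\xi_k<\omega_1$,
\[
h(\xi_1+\dots+\xi_k)\le2\,h(\xi_1)\cdots h(\xi_k).
\]
\end{enumerate}
The space in (a) can be chosen separable.
\end{theorem}

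Taking all $\xi_i=0$ and letting $k\to\infty$ gives $h(0)\in\{0,1\}$, which is the dichotomy of \cite{BKS}. The necessity of (b) rests on James' blocking argument; see \cite[Lemma 5.3]{BKS} and \cite{BCM} for related uses of it.

\begin{prop}\label{prop:sub}
For every Banach space $X$ and all $\zeta,\eta<\omega_1$,
\[
\sm_{\zeta+\eta+1}(B_X)\le\sm_{\zeta+1}(B_X)\,\sm_{\eta+1}(B_X).
\]
\end{prop}

\begin{proof}
Call a sequence $(z_n)$ \textit{$(\cF,d)$-good} if $\norm{\sum_{n\in F}a_nz_n}\ge d\sum_{n\in F}|a_n|$ for all $F\in\cF$ and all scalars. For regular $\cF$ this passes to subsequences. Let $x_n\in B_X$ converge weakly to $x$, and suppose that $z_n=x_n-x$ is $(\cS_{\zeta+\eta+1},c)$-good. Let $d>\sm_{\zeta+1}(B_X)$ and $\cG_k=\cA_k[\cS_\zeta]$.

Suppose that for each $k$ every subsequence of $(z_n)$ had a $(\cG_k,d)$-good subsequence. A member of $\cS_{\zeta+1}$ with minimum $k$ lies in $\cG_k$, so a diagonal subsequence would be $(\cS_{\zeta+1},d)$-good. This contradicts the choice of $d$. Hence we may assume that, for some $k$, no subsequence of $(z_n)$ is $(\cG_k,d)$-good.

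By (F1), $\iota(\cS_{\eta+1}[\cG_k])=\omega^\zeta\cdot k\cdot\omega^{\eta+1}=\omega^{\zeta+\eta+1}$. By (F2) we may therefore assume also that $(z_n)$ is $(\cS_{\eta+1}[\cG_k],c)$-good. As no tail of $(z_n)$ is $(\cG_k,d)$-good, there are $F_1<F_2<\cdots$ in $\cG_k$ and vectors $v_i=\sum_{n\in F_i}a_nz_n$ with $\sum_{n\in F_i}|a_n|=1$ and $\norm{v_i}<d$. If $E\in\cS_{\eta+1}$, then $\bigcup_{i\in E}F_i\in\cS_{\eta+1}[\cG_k]$. So $(v_i/d)$ is a weakly null, $(\cS_{\eta+1},c/d)$-good sequence in $B_X$, and $c\le d\,\sm_{\eta+1}(B_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Assume (a). Monotonicity is Proposition \ref{prop:mono}. By \eqref{star} and Proposition \ref{prop:sub},
\[
h(\xi_1+\dots+\xi_k)\le2\sm_{\xi_1+\dots+\xi_k+1}(B_X)\le2\prod_i\sm_{\xi_i+1}(B_X)\le2\prod_ih(\xi_i).
\]

Assume (b). If $h=0$, take $X=\R$. If $h$ has no zero, then, being non-increasing on $\omega_1$, it has a minimum $\theta>0$. Since $\theta\le2h(\xi)^k$ for all $k$, we get $h=1$, and $X=C[0,1]$ works by \cite[Section 6]{S}. So let $\lambda>0$ be the least zero of $h$. Then $h(0)=1$. Put
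\[
\sigma(\xi)=\inf\{h(\xi_1)\cdots h(\xi_k):\ k\in\N,\ \xi_1+\dots+\xi_k\le\xi\}.
\]
Then $\sigma(0)=1$, and
\begin{equation}\label{eq:sigma}
\sigma\le h\le2\sigma,\qquad\sigma(\xi)\le\sigma(\zeta)\sigma(\eta)\ \text{ whenever }\zeta+\eta\le\xi.
\end{equation}

\textit{Step 1: the families.} Choose distinct positive integers $n_\xi$, $\xi\le\lambda$, with $n_0=1$. For $\xi<\lambda$ and $0<\alpha\le\lambda$ let
\[
\cF_\xi=\{G\in\cS_{\xi+1}:n_\xi\le G\},\qquad\cH_\alpha=\bigcup_{\zeta<\alpha}\cF_\zeta.
\]
The members of $\cH_\alpha$ with a given minimum come from finitely many $\cF_\zeta$, so $\cH_\alpha$ is regular. Also $\iota(\cH_\alpha)\ge\sup_{\zeta<\alpha}\omega^{\zeta+1}=\omega^\alpha$.

For $\xi<\lambda$ and $\eta\le\lambda$ define a family $\cK_{\xi,\eta}$ as follows. If $\xi<\eta$, let $\cK_{\xi,\eta}=\cS_\eta$. If $\eta\le\xi$, let $\cK_{\xi,\eta}=\cS_\eta[\cH_\alpha]$, where $\alpha$ is the least ordinal with $\alpha+\eta>\xi$; note that $0<\alpha\le\xi+1\le\lambda$. In both cases $\iota(\cK_{\xi,\eta})\ge\omega^{\xi+1}$. By (F2), some strictly increasing $m_{\xi,\eta}$ maps $\cS_{\xi+1}$ into $\cK_{\xi,\eta}$.

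Let $g(p)=\max\{m_{\xi,\eta}(p):n_\xi\le p,\ n_\eta\le p\}$, and fix a $g$-sparse $N\in[\N]$. Lemma \ref{lem:shift} gives
\begin{equation}\label{eq:K}
G\setminus\{\min G\}\in\cK_{\xi,\eta}\quad\text{whenever }\emptyset\ne G\in\cF_\xi,\ G\subseteq N,\ n_\eta\le G.
\end{equation}

\textit{Step 2: the space and the lower estimate.} Let $X$ be the completion of $\R\oplus c_{00}(N)$ under
\[
\norm{(t,y)}=\sup_{\xi<\lambda}\max\Bigl\{Q^{2\sigma(\xi)}_{\cF_\xi}(t,y),\ h(\xi)R_{\cF_\xi}(y)\Bigr\}.
\]
The terms with $\xi=0$ dominate $|t|$ and $\norm y_\infty$. So this is a norm, and it satisfies the hypotheses of Lemma \ref{lem:hump}.

We have $\norm{(0,y)}\le2\sup_{G\in\cH_\lambda}|\ip yG|$. The continuous functions $G\mapsto\ip{e_n}G$ on the compact space $\cH_\lambda$ are uniformly bounded and tend to zero pointwise, hence weakly in $C(\cH_\lambda)$. Therefore the vectors $(1,e_n)\in B_X$, $n\in N$, converge weakly to $(1,0)$. For $\xi<\lambda$, the term $h(\xi)R_{\cF_\xi}$ shows that those with $n\ge n_\xi$ form a $(\xi+1,2h(\xi))$-separated sequence. By Theorem \ref{thm:main}, $\wbs_\xi(B_X)\ge2h(\xi)$.

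\textit{Step 3: the upper estimate.} By Theorem \ref{thm:main} and Proposition \ref{prop:mono}, it remains to show that $\wcs_{\eta+1}(B_X)\le2h(\eta)$ for $\eta\le\lambda$. Let $(x_n)$ be a weakly convergent $(\eta+1,c)$-separated sequence in $B_X$, and let $\epsilon>0$. Take $t$, $I_n$ and $y_n$ from Lemma \ref{lem:hump}; we may assume that $n_\eta\le I_1$.

The norm $\norm{(0,y)}$ is the supremum of $|\phi(y)|$ over the functionals
\[
\phi(y)=2\sigma(\xi)\ip yG\qquad\text{and}\qquad\phi(y)=h(\xi)\bigl(\ip yE-\ip yF\bigr),
\]
where $\xi<\lambda$, $E<F$ and $G=E\cup F\in\cF_\xi$. We claim that for each such $\phi$ there are a union $\Gamma$ of three members of $\cS_\eta$ and an interval $J\ni0$ of length at most $2h(\eta)$ such that
\begin{equation}\label{eq:claim}
\phi(y_n)\in J\quad\text{for all }n\notin\Gamma^\sharp.
\end{equation}
We may assume that $\emptyset\ne G\subseteq N$ and $n_\eta\le G$, so that \eqref{eq:K} applies. If $\xi<\eta$, take $\Gamma=G$ and $J=\{0\}$.

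Let $\eta\le\xi$, and let $\alpha$ be as in Step 1. Then $G\setminus\{\min G\}$ is a union of successive sets $G_i\in\cH_\alpha$ whose minima form a member of $\cS_\eta$. Let $\Gamma$ consist of these minima, of $\min G$ and, if $F\ne\emptyset$, of $\min F$. Let $n\notin\Gamma^\sharp$. Then $G\cap I_n$ is contained in $E$ or in $F$, and it is empty or contained in a single $G_i$. So $G\cap I_n\in\cF_\zeta$ for some $\zeta<\alpha$, and this $\zeta$ satisfies $\zeta+\eta\le\xi$. By \eqref{eq:sigma}, the number $w=2\sigma(\xi)/\sigma(\eta)$ satisfies $0<w\le2\sigma(\zeta)\le2$. Since $(t,y_n)\in B_X$,
\[
\ip{y_n}G\in J(2\sigma(\zeta),t)\subseteq J(w,t).
\]
For $\phi$ of the first type take $J=2\sigma(\xi)J(w,t)$, whose length is $4\sigma(\xi)/w=2\sigma(\eta)\le2h(\eta)$. For $\phi$ of the second type take $J=[-h(\eta),h(\eta)]$. This works because, by \eqref{eq:sigma},
\[
|\phi(y_n)|\le h(\xi)\max\{1,1/w\}\le\max\{h(\xi),\sigma(\eta)\}\le h(\eta).
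\]
The claim is proved.

Let $\mu_1,\dots,\mu_{2r}$ be given by Lemma \ref{lem:av} for the order $\eta$. Let $\mu$ be the mean of the first $r$ of them and $\nu$ the mean of the rest. Then $\ip{\mu+\nu}{\Gamma^\sharp}\le6/r$, and $|\phi(y_n)|\le\norm{(0,y_n)}\le2$ for all $n$. With $\by=(y_n)$, \eqref{eq:claim} gives $|\phi((\mu-\nu)\cdot\by)|\le2h(\eta)+12/r$ for every $\phi$. Since $\supp\mu\cup\supp\nu\in\cS_{\eta+1}$,
\[
c\le\norm{(\mu-\nu)\cdot\bx}\le2h(\eta)+12/r+2\epsilon.
\]
Letting $r\to\infty$ and $\epsilon\to0$ finishes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

We now determine the possible values of the triple
\[
T_\xi(A)=\bigl(\sm_{\xi+1}(A),\ \wbs_\xi(A),\ \wus_{\xi+1}(A)\bigr).
\]
By \eqref{star} it lies in the cone $\Delta=\{(s,b,w):0\le2s\le b\le2w\le4s\}$. Examples 6.1 and 6.2 of \cite{S} give the triples $(1,2,1)$ and $(\frac12,1,1)$, both on the face $b=2s$.

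\begin{theorem}\label{thm:range}
Let $\xi<\omega_1$.
\begin{enumerate}[(i)]
\item The triples $T_\xi(A)$ of bounded sets are exactly the points of $\Delta$.
\item For $\xi\ge1$, the triples $T_\xi(B_X)$ are exactly the points of $\Delta$ with $b\le2$.
\item The triples $T_0(B_X)$ are exactly $(0,0,0)$ and $(1,2,w)$ with $1\le w\le2$.
\end{enumerate}
All these values are attained in separable reflexive spaces.
\end{theorem}

In particular, $\wbs_\xi(A)=4\sm_{\xi+1}(A)>0$ is possible for every $\xi$. The theorem is derived from one family of spaces.

\begin{example}\label{ex:main}
Let $\xi<\omega_1$, and let $(s,b,w)\in\Delta$ with $s>0$ and $b\le2$. Then $w\le2$ and $s\le1$. Consider the Schreier-Baernstein norm
\[
\norm y_{\mathrm B}=\sup\Bigl\{\Bigl(\sum_i\ip{|y|}{G_i}^2\Bigr)^{1/2}:\ G_1<\dots<G_k\text{ in }\cS_{\xi+1}\Bigr\}.
\]
The completion of $c_{00}$ under this norm is reflexive, and $(e_n)$ is a shrinking basis of it; see \cite[Lemma 3.2]{C2} and \cite[Example 6.3]{S}. Let $X$ be the completion of $\R\oplus c_{00}$ under
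\[
\norm{(t,y)}=\max\Bigl\{Q^2_{\cS_\xi}(t,y),\ Q^w_{\cS_{\xi+1}}(t,y),\ \tfrac b2R_{\cS_{\xi+1}}(y),\ s\norm y_{\mathrm B}\Bigr\}.
\]
This norm is equivalent to $|t|+\norm y_{\mathrm B}$, so $X$ is separable and reflexive. Let $A=\{(1,e_n):n\in\N\}\subseteq B_X$. Then
\[
T_\xi(A)=(s,b,w),
\]
and if $\xi\ge1$ or $s=1$, then also $T_\xi(B_X)=(s,b,w)$.
\end{example}

\begin{proof}
The sequence $(1,e_n)$ converges weakly to $(1,0)$. The last term of the norm shows that it satisfies \eqref{eq:sm} on $\cS_{\xi+1}$ with constant $s$. The third term shows that it is $(\xi+1,b)$-separated, and the second that it satisfies \eqref{eq:wus} on $\cS_{\xi+1}$ with constant $w$. Together with Theorem \ref{thm:main}, this gives the lower estimates for $A$, and hence for $B_X$.

For the upper estimates suppose first that $\xi\ge1$. Let $x_n\in B_X$ converge weakly to $x$, let $\epsilon>0$, and take $t$, $I_n$, $y_n$ from Lemma \ref{lem:hump}. The interval $J=J(2,t)$ has length $1$ and contains $0$, and
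\[
\ip{y_n}H\in J\quad(H\in\cS_\xi),\qquad\norm{y_n}_{\mathrm B}\le1/s.
\]
Splitting $H$ according to the sign of $y_n$ gives $\ip{|y_n|}H\le1$ for $H\in\cS_\xi$.

Let $r$ be even, and take $\mu_1,\dots,\mu_r$ from Lemma \ref{lem:av} for the order $\xi$. For signs $\theta_j=\pm1$ put
\[
\mu=\frac1r\sum_j\mu_j,\qquad v_j=\sum_n\mu_j(n)y_n,\qquad u=\frac1r\sum_j\theta_jv_j.
\]
Then $|u|=\sum_n\mu(n)|y_n|$. We prove the following estimates:
\begin{enumerate}[(A)]
\item $Q^2_{\cS_\xi}(0,u)\le\frac4r$;
\item $\norm u_{\mathrm B}\le1+\frac1s\sqrt{2/r}$;
\item if $\sum_j\theta_j=0$, then $|\ip uG|\le\frac12+\frac2{rs}$ for all $G\in\cS_{\xi+1}$;
\item if $\theta_j=(-1)^j$, then $R_{\cS_{\xi+1}}(u)\le\frac12+\frac4{rs}$.
\end{enumerate}
Estimate (A) holds because $\ip{|u|}H\le\ip\mu{H^\sharp}\le2/r$ for $H\in\cS_\xi$.

Write each $G\in\cS_{\xi+1}$ as a union of successive members of $\cS_\xi$ whose minima form a set $G^\circ\in\cS_1$, and let $Z(G)=(G^\circ)^\sharp$. As $\cS_1\subseteq\cS_\xi$, we have $\ip\mu{Z(G)}\le2/r$. If $n\notin Z(G)$ and $G$ meets $I_n$, then $G\cap I_n\in\cS_\xi$ and $\min G<\min I_n$.

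To prove (B), let $G_1<\dots<G_k$ be in $\cS_{\xi+1}$. Write $\ip{|u|}{G_i}=a_i+a_i'$, where $a_i$ collects the terms with $n\notin Z(G_i)$ and $a_i'$ those with $n\in Z(G_i)$. If $n$ contributes to $a_i$, then $G_i$ meets $I_n$ and starts before it. This happens for at most one $i$, so $\sum_ia_i\le\sum_n\mu(n)=1$. By the Cauchy-Schwarz inequality,
\[
\sum_i(a_i')^2\le\sum_i\ip\mu{Z(G_i)}\sum_n\mu(n)\ip{|y_n|}{G_i}^2\le\frac2{rs^2}.
\]
This gives (B).

Next let $H\subseteq G\in\cS_{\xi+1}$. For $n\notin Z(G)$ we have $\ip{y_n}H\in J$, and for the other $n$ we have $|\ip{y_n}H|\le1/s$. So $\ip{v_j}H$ is within $\ip{\mu_j}{Z(G)}/s$ of $J$, and
\begin{equation}\label{eq:pair}
|\ip{v_j-v_{j'}}H|\le1+\frac1s\ip{\mu_j+\mu_{j'}}{Z(G)}.
\end{equation}
Pairing the positive signs with the negative ones and summing \eqref{eq:pair} gives (C). For (D), let $E<F$ with $G=E\cup F\in\cS_{\xi+1}$. The vectors $v_{2i}-v_{2i-1}$ are successive, so at most one of them has support meeting both $E$ and $F$. That one contributes at most $2/(rs)$ to $|\ip uE-\ip uF|$. To each of the others we apply \eqref{eq:pair} with $H=E$ or $H=F$. This proves (D).

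We always have $R_{\cS_{\xi+1}}(u)\le\norm u_{\mathrm B}$ and $Q^w_{\cS_{\xi+1}}(0,u)\le w\norm u_{\mathrm B}$. Since $(s,b,w)\in\Delta$, the estimates (A)--(D) give, up to an error which tends to $0$ as $r\to\infty$,
\[
\norm{(0,u)}\le\begin{cases}
\max\{w,\frac b2,s\}=w&\text{if all }\theta_j=1,\\[2pt]
\max\{\frac w2,\frac b2,s\}=\frac b2&\text{if $\theta_j=1$ exactly for $j\le r/2$},\\[2pt]
\max\{\frac w2,\frac b4,s\}=s&\text{if }\theta_j=(-1)^j.
\end{cases}
\]
The vector $(0,u)$ is within $\epsilon$ of $\sum_na(n)(x_n-x)$, where $a=\frac1r\sum_j\theta_j\mu_j$ has $\ell_1$-norm one and support in $\cS_{\xi+1}$. So the first line bounds the constant in \eqref{eq:wus}, and the third bounds the constant in \eqref{eq:sm}. In the second line $2a$ is a difference of two successive probability vectors, so it bounds the separation constant. Letting $r\to\infty$ and $\epsilon\to0$, we get
\[
\wus_{\xi+1}(B_X)\le w,\qquad\wcs_{\xi+1}(B_X)\le b,\qquad\sm_{\xi+1}(B_X)\le s.
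\]
By Theorem \ref{thm:main}, this settles the case $\xi\ge1$.

Now let $\xi=0$. A weakly convergent sequence in $A$ with a constant subsequence contributes nothing to the three suprema. So it suffices to consider $x_n=(1,e_{k_n})$ with $k_1<k_2<\cdots$. Take $t=1$, $y_n=e_{k_n}$ and $I_n=\{k_n\}$. Then (B) is trivial, as $\norm u_{\mathrm B}\le\norm u_{\ell_1}=1$. The proofs of (A), (C) and (D) apply with $Z(G)=\emptyset$, because $G\cap I_n\in\cS_0$ for all $n$. Hence $T_0(A)=(s,b,w)$.

Finally let $\xi=0$ and $s=1$, so that $b=2$. Trivially $\wbs_0(B_X)\le2$, and then $\sm_1(B_X)\le1$ by \eqref{star}. For an arbitrary weakly convergent sequence in $B_X$ the proof of (A) is unchanged, and (B) holds because $\norm{y_n}_{\mathrm B}\le1$. These two estimates give $\wus_1(B_X)\le w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The restrictions follow from \eqref{star}, from $\wbs_\xi(B_X)\le2$, and from $\sm_1(B_X)\in\{0,1\}$. The last fact is \cite[Lemma 5.3]{BKS}, and also the case $\zeta=\eta=0$ of Proposition \ref{prop:sub}. The only point of $\Delta$ with $s=0$ is $(0,0,0)$, which is attained by $B_\R$. The other values in (ii) and (iii) are attained in Example \ref{ex:main}. For (i), multiply the set $A$ of that example by a positive scalar.
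\end{proof}

\section{Remarks and open problems}

The \textit{arithmetic separation} of a bounded sequence is defined in \cite{K} as
\[
\asep(x_n)=\inf\Bigl\{\frac1m\Bigl\|\sum_{n\in E}x_n-\sum_{n\in F}x_n\Bigr\|:\ E<F,\ |E|=|F|=m\ge1\Bigr\}.
\]
Let $\varphi(A)$ be its supremum over all sequences in $A$, and $\varphi'(A)$ its supremum over the weakly convergent ones. In \cite[Remark 4.2]{BKS} it is shown that $\varphi'$ is equivalent to $\wbs_0$ and that $\varphi\le2\bs_0$, while the equivalence of $\varphi$ and $\bs_0$ is left open.

\begin{prop}\label{prop:asep}
For every bounded set $A$ we have $\varphi(A)=\bs_0(A)$ and $\varphi'(A)=\wbs_0(A)$.
\end{prop}

\begin{proof}
Suppose that $(x_n)$ has no $(1,c)$-separated subsequence. Then \eqref{eq:means} with $\xi=0$, $m=2n$ and $n\to\infty$ gives $\asep(x_n)\le c$.

Conversely, let $(x_n)$ be $(1,c)$-separated, let $D$ be its diameter, and let $q\in\N$. Take $E<F$ with $|E|=|F|=m$, and put $E'=\{n\in E:n\ge m/q\}$. Fewer than $m/q$ points were removed. So $E'\neq\emptyset$, and the means of $(x_{2qn})_n$ over $E$ and over $E'$ differ by at most $D/q$. The set $\{2qn:n\in E'\cup F\}$ has at most $2m$ elements, each at least $2m$, and so it is in $\cS_1$. Hence $\asep((x_{2qn})_n)\ge c-D/q$.

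Thus $\varphi=\cs_1$ and $\varphi'=\wcs_1$, and Theorem \ref{thm:main} applies.
\end{proof}

In a reflexive space $\cs_{\xi+1}=\wcs_{\xi+1}$. So Theorem \ref{thm:range} shows that for $\xi\ge1$ the quantity $\bs_\xi(B_X)$ also takes every value in $[0,2]$. We have not obtained an analogue of Theorem \ref{thm:profile} for this quantity.

\begin{question}
Which functions have the form $\xi\mapsto\bs_\xi(B_X)$ for a Banach space $X$?
\end{question}

By Theorem \ref{thm:gamma}, if $X$ is separable and reflexive, then $\wbs_\xi(B_X)=0$ for all large $\xi$. The spaces built in Section \ref{sec:fun} were not designed to be reflexive.

\begin{question}
Suppose that $h$ satisfies condition (b) of Theorem \ref{thm:profile} and has a zero. Can the space in (a) be chosen separable and reflexive?
\end{question}

\end{document}
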